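\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\HC}{\mathbb{C}}
\newcommand{\HR}{\mathbb{R}}
\newcommand{\HS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ntr}{\overline{\operatorname{tr}}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mean}{\mathbb{E}}
\DeclareMathOperator{\Prob}{Prob}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\bf\Large Distribution of the eigenvalues of an arbitrary system of homogeneous polynomials under a small random perturbation}
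\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $a$ be any system of $n$ complex homogeneous polynomials of degree $d\geq 2$ in $n$ variables. Add Weyl noise whose spectral norm is an arbitrarily small fixed multiple of that of $a$. We prove that the empirical distribution of the $(d^n-1)/(d-1)$ eigenvalues converges, after rescaling, to the standard complex Gaussian distribution as $n\to\infty$, uniformly in $a$. So the limit that Breiding and B\"urgisser found for pure noise is the only one that occurs. For matrices ($d=1$), small perturbations lead to every compactly supported distribution.
\end{abstract}

\section{Introduction}

Eigenvalues of tensors were introduced by Qi \cite{qi} and Lim \cite{lim}. A tensor has exponentially many of them, so in high dimension one wants to know how they are distributed. We answer this for every tensor, provided that it is slightly perturbed at random.

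Let $f=(f_1,\ldots,f_n)$ be a system of complex forms of degree $d\geq2$ in $X=(X_1,\ldots,X_n)$. An \emph{eigenpair} of $f$ is a solution $(v,\lambda)$ of $f(v)=\lambda v$ with $v\neq0$. It is \emph{normalized} if $\|v\|=1$. The pairs $(cv,c^{d-1}\lambda)$, $c\neq0$, form its \emph{class}. A generic system has exactly
\[\cD:=\frac{d^n-1}{d-1}\]
classes of eigenpairs \cite{cs}. We denote by $\mu_f$ the distribution of a uniformly chosen normalized pair in a uniformly chosen class. Under $\mu_f$ the distribution of $\lambda$ is rotation invariant.

A \emph{Weyl system} $g$ has independent standard complex Gaussian coefficients with respect to the basis $\binom d\alpha^{1/2}X^\alpha$. Breiding and B\"urgisser \cite{bb} computed the distribution of $\lambda$ under $\mean\mu_g$. They showed that it tends to the complex Gaussian distribution of variance $d/(d-1)$, which thus takes the place of Ginibre's circular law \cite{ginibre}.

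For matrices the circular law is one limit among many. If Gaussian noise is added to a given matrix, the limit depends on that matrix, and every compactly supported distribution arises as the noise tends to zero \cite{sniady}. Which distributions arise for $d\geq2$? We show that only the Gaussian does.

We measure systems in the \emph{spectral norm} $\|a\|_\infty:=\max_{\|v\|=1}\|a(v)\|$. For a Weyl system this norm is of order $\sqrt n$. Our model is the following.
\begin{enumerate}
\item Fix a noise level $\sigma>0$.
\item Take any system $a$ of degree $d$ with $\|a\|_\infty\leq1$.
\item Draw a Weyl system $g$ and put $f:=a+\sigma g/\sqrt n$.
\end{enumerate}

\begin{thm}\label{main}
Let $d\geq2$ and $\sigma>0$. There is a constant $C=C(d,\sigma)$, and for all $n$ and $a$ a deterministic number $s(a)$ with $\frac{d}{d-1}\sigma^2\leq s(a)\leq C$, such that
\[
\lim_{n\to\infty}\ \sup_{\|a\|_\infty\leq1}\ \mean\ \sup_{x\geq0}\ \Big|\,\mu_f\big\{n|\lambda|^2>s(a)\,x\big\}-e^{-x}\Big|=0 .
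\]
That is, the empirical distribution of $\lambda\sqrt{n/s(a)}$ converges in probability to the standard complex Gaussian distribution, uniformly in $a$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item For $a=0$ we recover the limit theorem of \cite{bb}, now for a single sample instead of the mean. Pure noise has the smallest possible variance.
\item The variance depends on $a$ and need not be small when $\sigma$ is. For $d=2$ and $a=X_1X$ one finds $s(a)=1+2\sigma^2+o(1)$.
\item By uniformity, the theorem applies conditionally to any random $a$ with $\|a\|_\infty\leq1$ that is independent of $g$. The coefficients of $a$ may depend on each other in any way.
\item The noise cannot be omitted. The system $(X_1^d,\ldots,X_n^d)$ has $\binom nk(d-1)^{k-1}$ classes with $|\lambda|=k^{-(d-1)/2}$, so its rescaled eigenvalues concentrate on a circle. Even the scale $n^{-1/2}$ is due to the noise: $X_1^{d-1}X+(0,X_2^d,\ldots,X_n^d)$ has the eigenpair $(e_1,1)$ with multiplicity $d^{n-1}\geq\cD/2$.
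\end{enumerate}
\end{rem}

The noise may tend to zero, and this has a deterministic consequence.

\begin{cor}\label{maincor}
Let $d\geq2$.
\begin{enumerate}
\item There is a sequence $\sigma_n\to0$, depending only on $d$, such that the limit in Theorem~\ref{main} holds with $\sigma=\sigma_n$.
\item There is a sequence $\varepsilon_n\to0$, depending only on $d$, such that every system $a$ satisfies
\[\min_{\|v\|=1}\|a(v)\|\ \leq\ \varepsilon_n\max_{\|v\|=1}\|a(v)\|.\]
\end{enumerate}
\end{cor}

By the second part, every system in many variables is close to one with vanishing resultant. For $d=1$ the identity matrix shows that this is false.

The eigenvectors obey a similar law. Let $\HS$ be the unit sphere of $\HC^n$.

\begin{thm}\label{vectors}
Let $d\geq2$, $\sigma>0$ and $k\geq1$. There is $C=C(d,\sigma,k)$ such that the following holds whenever $\|a\|_\infty\leq1$.
\begin{enumerate}
\item For every $1$-Lipschitz function $\psi\colon\HS\to\HR$ there is a deterministic $m$ with
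\[\mean\mu_f\{|\psi(v)-m|>\varepsilon\}\leq Ce^{-n\varepsilon^2/C},\qquad 0<\varepsilon\leq1.\]
\item Let $p$ be a form of degree $k$ with $|p|\leq1$ on $\HS$. There is a deterministic $s(a,p)\in[0,C]$ such that the L\'evy distance between the distribution of $n|p(v)|^2$ under $\mu_f$ and the exponential distribution with mean $s(a,p)$ tends to $0$ in probability, uniformly in $a$ and $p$. If $p$ is a linear form of norm one, then $s(a,p)\geq1/C$.
\end{enumerate}
\end{thm}

Our proof needs the noise to be Gaussian, and its constants grow very fast as $\sigma\to0$. We do not know whether $\sigma$ may be a negative power of $n$.

\subsection{Relation to prior work}

The closest result is that of \cite{bb}. Its proof rests on unitary invariance, which is lost when $a\neq0$. The same symmetry underlies Breiding's count of real eigenvalues \cite{breiding} and Subag's concentration theorem for the number of real zeros \cite{subag}. Gaussian tensors with nonzero mean have been studied for real eigenvectors, mainly with a mean of rank one; see Ben Arous, Mei, Montanari and Nica \cite{bmmn} and, by field theoretic methods, Sasakura \cite{sasakura}. We know of no earlier limit theorem for an arbitrary mean. For matrices, the corresponding theory is that of the Brown measure \cite{brown}, its random regularization by \'Sniady \cite{sniady}, and the universality principle of Tao and Vu \cite{tv}. Perturbing a worst-case input is the idea of smoothed analysis \cite{st}, which is applied to polynomial systems in \cite{condition}.

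Our argument has four steps. First, we write the mean distribution of the eigenpairs as a K\"ahler volume, at the price of one auxiliary variable $t>0$. Second, we deform $0$ into $a$ and follow this volume by a flow, which is Lipschitz uniformly in $n$ as long as $t$ stays away from zero. It does stay away from zero, because for $d\geq2$ the Jacobian of a system is forced to have many small singular values. Since there are only $\cD$ classes, the flow accounts for almost all of them. Third, an integration by parts identifies the limit. Finally, we condition on one eigenpair and repeat the argument, which shows that the empirical distribution is close to its mean.

Several tools are borrowed. The flow is Moser's \cite{moser}, and the use of Lipschitz flows to transport concentration follows Kim and Milman \cite{km}. The expression of mean zero distributions by curvature forms is as in \cite{sz}. Proposition~\ref{det} is a known duality identity, compare \cite{fr}. The regularized determinant in Lemma~\ref{curv} comes from the theory of the Brown measure. The third step is Stein's method, used as in Meckes' work on Laplace eigenfunctions \cite{meckes}.

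\medskip
Section~\ref{se:prelim} collects the tools. Section~\ref{se:geo} constructs the K\"ahler volume and the flow. The results are proved in Section~\ref{se:proofs}.

\section{Preliminaries}\label{se:prelim}

After dividing by $\sigma$, we work with
\[f=a+g/\sqrt n,\qquad \|a\|_\infty\leq K .\]
Constants $C,c>0$ and the terms $O(\cdot)$, $o(1)$ are uniform in $a$. They may depend on $d$, $K$, $k$ and on a parameter $\delta$ introduced in Section~\ref{se:path}. Constants $C_d$ depend only on $d$. No constant depends on $n$, which we assume to be large. We write $\ntr:=\frac1n\tr$, and matrices carry the operator norm.

\subsection{Differential geometry}

For a smooth real function $\psi$ on an open subset of $\HC^n$ put
\[\nabla\psi:=(\bar\partial_j\psi)_j,\qquad \cL\psi:=(\bar\partial_j\partial_l\psi)_{j,l}.\]
The hermitian matrix $\cL\psi$ is the \emph{Levi form} of $\psi$. For a hermitian matrix $H$ we write $H(\xi):=\xi^*H\xi$.

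\begin{lemma}\label{div}
Let $\Omega=\cL\Psi$ be positive definite. The divergence of the vector field $\Omega^{-1}\nabla\psi$ with respect to the measure $\det\Omega\,\dd y$ equals $2\tr(\Omega^{-1}\cL\psi)$. The vector field, the measure and the trace are invariant under holomorphic changes of coordinates.
\end{lemma}

\begin{proof}
Since $\Omega_{jl}=\partial_l(\bar\partial_j\Psi)$ is a Jacobian matrix, its cofactors satisfy Piola's identity $\sum_l\partial_l(\det\Omega\,(\Omega^{-1})_{lj})=0$. The Euclidean divergence of a vector field $V$ on $\HC^n$ is $2\,\mathrm{Re}\sum_l\partial_lV_l$. This gives the formula. The invariance is the chain rule.
\end{proof}

The next formula is a consequence of the coarea formula; see \cite[ch.~6]{aw} and compare \cite[sec.~3]{bb}.

\begin{thm}[Kac--Rice formula]\label{kr}
Let $F$ be a Gaussian random element of a finite dimensional space of holomorphic maps from an open set $O\subset\HC^n$ to $\HC^n$. Suppose that each $F(y)$ has a density $\varphi_y$. Then for measurable $\Phi\geq0$
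\[\mean\sum_{y}\Phi(y,F)=\int_O\varphi_y(0)\,\mean\big[\Phi(y,F)\,|\det DF(y)|^2\ \big|\ F(y)=0\big]\,\dd y,\]
where the sum runs over the zeros of $F$ with $\det DF(y)\neq0$.
\end{thm}

\subsection{Concentration of measure}

Put $Z:=\HS\times\HC\times\HR$, with the Euclidean distance.

\begin{dfn}
Let $\nu$ be a measure on $Z$ of mass at most one. It \emph{lives on} a set $A$ if $\nu(A)\geq1-Ce^{-cn}$. It is \emph{concentrated} if for every $1$-Lipschitz $\psi\colon Z\to\HR$ there is a number $m$ with
\[\nu\{|\psi-m|\leq\varepsilon\}\geq1-Ce^{-cn\varepsilon^2}\qquad\text{for }0<\varepsilon\leq1 .\]
\end{dfn}

If $\psi$ and $-\psi$ have the same distribution, we may take $m=0$ after changing the constants. Concentration is preserved under $C$-Lipschitz maps and under restriction to a set on which $\nu$ lives. The uniform distribution on $\HS$ satisfies the same inequality by L\'evy's lemma \cite{ledoux}.

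\begin{lemma}\label{aux}
\begin{enumerate}
\item On the ball of radius $2$, all derivatives of a system $a$ have norm at most $C_d\|a\|_\infty$ as multilinear maps.
\item A Weyl system satisfies $\Prob\{\|g\|_\infty>C_d\sqrt n\}\leq e^{-4n}$.
\item Let $P$ be a polynomial of degree at most $n$ in Gaussian variables and $A$ an event. Then $\mean|P|^2\mathbf 1_A\leq3^n\Prob(A)^{1/2}\mean|P|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows by polarization. It implies that $\|g\|_\infty\leq2\max\|g(v)\|$, where $v$ runs over a suitable net of $\HS$ with at most $C_d^n$ points. Each $g(v)$ is standard Gaussian in $\HC^n$, so a union bound gives the second assertion. The third follows from Cauchy--Schwarz and the hypercontractive inequality $\mean|P|^4\leq9^n(\mean|P|^2)^2$, see \cite[Theorem 5.10]{janson}.
\end{proof}

\subsection{The expected determinant of a perturbed matrix}

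\begin{prop}\label{det}
Let $J,\Theta\in\HC^{n\times n}$ with $\Theta\geq0$. Let $\Gamma$ have independent rows $\gamma$, each a circularly symmetric Gaussian linear form with $\mean|\gamma(\xi)|^2=\Theta(\xi)$. Then
\[\mean|\det(J+\Gamma/\sqrt n)|^2=\int_0^\infty ne^{-nt}\det(t\Theta+J^*J)\,\dd t .\]
\end{prop}

\begin{proof}
We may assume that $\Theta$ is diagonal, so that the columns of $\Gamma$ are independent. Expand the determinant according to the set $S$ of columns taken from $\Gamma$. The terms are orthogonal in $L^2$. Projecting the random columns onto the orthogonal complement of the others, we see that the term of $S$ has second moment
\[\frac{|S|!}{n^{|S|}}\ \prod_{j\in S}\Theta_{jj}\ \det(J^*J)_{S^c},\]
where the last factor is a principal minor. The expansion of the right-hand side has the same terms, because $\int_0^\infty ne^{-nt}t^j\,\dd t=j!/n^j$.
\end{proof}

\section{Geometric framework}\label{se:geo}

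\subsection{The manifold of pairs}

Let $Y$ be the quotient of $(\HC^n\setminus\{0\})\times\HC$ by $(x,\lambda)\sim(cx,c^{d-1}\lambda)$. It is a complex manifold of dimension $n$. For $v\in\HS$ let $T_v$ be the orthogonal complement of $v$ in $\HC^n$. We compute at the class of $(v,\lambda)$ in the chart
\[T_v\times\HC\to Y,\qquad \xi=(w,\zeta)\mapsto[v+w,\lambda+\zeta].\]
Another normalized representative changes this chart by a unitary map. So $Y$ carries a hermitian metric. Its volume $\dd y$ is the product of the volume of projective space, of total mass $\pi^{n-1}/(n-1)!$, and Lebesgue measure in $\lambda$. We denote by $\Pi$ the projection $(w,\zeta)\mapsto(w,0)$.

We identify functions and measures on $Y\times\HR$ with those on $Z$ that are invariant under the circle action $(v,\lambda,\tau)\mapsto(cv,c^{d-1}\lambda,\tau)$, $|c|=1$. A vector field on $Y$ lifts to the equivariant vector field $(w,\zeta,0)$ on $Z$.

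Call a class of eigenpairs \emph{simple} if it is a nondegenerate zero of $f(x)-\lambda x$ in a chart. The $\cD$ classes of a generic system are simple \cite{cs,bb}. Simple classes persist under perturbation, so no system has more than $\cD$ of them.

\subsection{The standard distribution}

We need a slightly more general noise. Put $x':=(0,x_2,\ldots,x_n)$ and write $g=g^0+g^1$, where $g^0(x):=g(x')$ collects the terms free of $X_1$. For $0\leq\theta\leq1$, the \emph{model} $(a,\theta)$ is the random system
\[f=a+(g^0+\sqrt\theta\,g^1)/\sqrt n .\]
Each component of $g^0+\sqrt\theta g^1$ has variance
\[\kappa(x):=\theta\|x\|^{2d}+(1-\theta)\|x'\|^{2d}.\]
On the part of $Y$ where $\kappa>0$ we define
\[F:=a(x)-\lambda x,\qquad B:=Da(x)-\lambda I,\qquad h:=\|F\|^2/\kappa,\qquad \Theta:=\cL\log\kappa,\]
and, at a normalized pair,
\[J(w,\zeta):=\kappa^{-1/2}\big(Bw-\zeta v-F\,\partial\log\kappa(w)\big).\]
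The function $h$ and the form $\Theta\geq0$ are well defined on $Y$, and differentiating gives $\cL h=J^*J-h\Theta$. For $\tau\in\HR$ we put
\begin{equation}\label{Omega}
t:=\tau-h,\qquad \Psi:=\tau\log\kappa+h,\qquad \Omega:=\cL\Psi=t\Theta+J^*J .
\end{equation}
Here and below, $\cL$ and $\nabla$ are taken at fixed $\tau$. The \emph{standard distribution} of the model is the measure
\begin{equation}\label{nu}
\dd\nu:=\frac n\cD\Big(\frac n\pi\Big)^ne^{-n\tau}\det\Omega\ \mathbf 1_{\{t>0\}}\,\dd y\,\dd\tau .
\end{equation}

\begin{prop}\label{mean}
For $A\subset Y\cap\{\kappa>0\}$, the expected number of simple classes of $f$ in $A$ is $\cD\,\nu(A\times\HR)$. In particular $\nu$ has mass at most one. If $\theta=1$, its marginal on $Y$ is $\mean\mu_f$.
\end{prop}

\begin{proof}
We apply Theorem~\ref{kr}. The density of $f(v)-\lambda v$ at $0$ is $(n/\pi\kappa)^ne^{-nh}$. Let $G:=g^0+\sqrt\theta g^1$. We have $\mean[DG_i(\xi)\overline{G_i}]=\partial\kappa(\xi)$ and $\mean|DG_i(\xi)|^2=\cL\kappa(\xi)$. Gaussian regression therefore gives
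\[DG=G\,\partial\log\kappa+\sqrt\kappa\,\Gamma,\]
where $\Gamma$ is independent of $G(v)$ and distributed as in Proposition~\ref{det}. Given $G(v)=-\sqrt nF$, the derivative of $f(x)-\lambda x$ is thus $\sqrt\kappa\,(J+\Gamma/\sqrt n)$. Now use Proposition~\ref{det} and substitute $\tau=t+h$.
\end{proof}

\begin{lemma}\label{start}
The standard distribution of the model $(0,1)$ is concentrated and lives on $\{t>\frac12,\ \tau<2\}$.
\end{lemma}

\begin{proof}
Here $h=|\lambda|^2$ and $\det\Omega=(d\,t+|\lambda|^2)^{n-1}$. So $v$ is uniform and independent of $(\lambda,\tau)$. Expanding the power shows that the distribution of $(nt,n|\lambda|^2)$ is a mixture over $0\leq j<n$, with weights $d^{n-1-j}/\cD\leq d^{-j}$, of independent Gamma variables of shapes $n-j$ and $j+1$. (For $\lambda$ this is the main theorem of \cite{bb}.) Hence $n\tau$ has the Gamma distribution of shape $n+1$, and $\mean e^{n|\lambda|^2/4}\leq C$. It follows that $|\lambda|+|\tau-1|>\varepsilon$ has probability at most $Ce^{-cn\varepsilon^2}$ for $\varepsilon\leq1$. It remains to apply L\'evy's lemma to $v\mapsto\psi(v,0,1)$.
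\end{proof}

\subsection{A curvature inequality}

The following lemma is where $d\geq2$ forces small singular values. At normalized pairs put $R_\eta:=(\eta+B^*B)^{-1}$.

\begin{lemma}\label{curv}
There is $C_1=C_1(d,K)>0$ such that for $0<\eta\leq1$ the function $\psi_\eta:=\frac1n\log\det(\eta+B^*B)$ on $Y$ satisfies, wherever $|\lambda|\leq K+2$,
\[\cL\psi_\eta\ \leq\ C_1\,\eta\ \ntr(R_\eta^2)\,I-\Pi .\]
\end{lemma}

\begin{proof}
The matrix $B$ is holomorphic and homogeneous of weight $d-1$. So in the chart
\[\psi_\eta=\tfrac1n\log\det(\eta\rho+B^*B)-\log\rho,\qquad\rho:=(1+\|w\|^2)^{d-1}.\]
Let $\dot B:=D^2a(v)(w,\cdot)-\zeta I$ be the derivative of $B$ in the direction $\xi=(w,\zeta)$, and let $R'_\eta:=(\eta+BB^*)^{-1}$. Using $I-BR_\eta B^*=\eta R'_\eta$ we obtain
\[\cL\psi_\eta(\xi)=\eta\,\ntr(R_\eta\dot B^*R'_\eta\dot B)-(d-1)\big(1-\eta\,\ntr R_\eta\big)\|w\|^2 .\]
By Cauchy--Schwarz the first term is at most $\eta\|\dot B\|^2\,\ntr R_\eta^2$, and $\|\dot B\|\leq(C_dK+1)\|\xi\|$. Moreover $R_\eta\leq(1+\|B\|^2)R_\eta^2$, where $\|B\|\leq C_dK+K+2$. The claim follows since $d-1\geq1$.
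\end{proof}

From now on we fix
\begin{equation}\label{t0}
t_0:=e^{-C_1}/(4d).
\end{equation}

\subsection{A path of models}\label{se:path}

We consider the path that consists of the models $(ra,1)$ for $0\leq r\leq1$ (the \emph{first stage}) and $(a,2-r)$ for $1\leq r\leq2$ (the \emph{second stage}). Let $\nu_r$ be their standard distributions. The objects $h,t,B,\Omega,\ldots$ now depend on $r$.

Call a function, vector field or field of operators \emph{tame} on a subset of $Z$ if it and its first derivatives with respect to $(v,\lambda,\tau,r)$ have norm at most $C$. Operators on $T_v\times\HC$ are compared by composing them with the orthogonal projection from $\HC^{n+1}$. Tameness is preserved by sums, products, adjoints, normalized traces, and by inversion of hermitian operators that are $\geq c$.

Consider the set where $|\lambda|\leq K+2$, $0\leq\tau\leq3$ and, in the second stage, $|v_1|\leq\frac12$. There $\kappa\geq(3/4)^d$. By Lemma~\ref{aux}(1), the objects $h$, $B$, $J$, $\Theta$, $\Omega$ and $\nabla\partial_r\Psi$ are tame on this set, with constants that depend only on $d$ and $K$. Note that $t>0$ and $\tau<3$ imply $h<3$ and hence $|\lambda|\leq K+2$.

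In particular $\det\Omega\leq C^n$ on this set. Since $n^n/(n-1)!\leq ne^n$, formula \eqref{nu} yields a constant $M=M(d,K)$ such that for all $r$ and all $A\subset\HS\cap\{|v_1|\leq\frac12\}$
\begin{equation}\label{dens}
\nu_r\{v\in A,\ \tau<3\}\leq e^{(M-1)n}\,\mathrm{unif}(A),
\end{equation}
where $\mathrm{unif}$ is the uniform probability measure on $\HS$.

At $r=2$ the form $\Theta$ degenerates in one further direction. To compensate for this we put
\[b(v):=\operatorname{dist}\big(\partial_1a(v),\ \operatorname{span}(v,e_1)\big),\]
which is $C$-Lipschitz on $\{|v_1|\leq\frac12\}$.

\begin{dfn}
The system $a$ is \emph{$\delta$-admissible} if $\mathrm{unif}\{|v_1|\leq\frac12,\ b(v)\leq3\delta\}\leq e^{-Mn}$.
\end{dfn}

The first stage is used for all $a$. The second stage is used only for $\delta$-admissible $a$, with $\delta>0$ fixed.

\begin{lemma}\label{regular}
There is a constant $0<\delta'\leq\frac12$ with the following property. Suppose that $t>t_0$ and $\tau<3$. In the second stage suppose also that $|v_1|<\delta'$ and $b(v)>\delta$. Then $\Omega\geq c$, and each of
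\[\ntr\Omega^{-1},\qquad\ntr(\Pi\,\Omega^{-1}),\qquad\tfrac1d\,\ntr(\Theta\,\Omega^{-1})\]
equals $\ntr R_{dt}+O(1/n+|v_1|)$.
\end{lemma}

\begin{proof}
Assume first that we are in the first stage, or that $v_1=0$ and $b(v)\geq\delta/2$. Then $\kappa=1$, and $\partial\log\kappa$ vanishes on $T_v$. Therefore
\[J\xi=Bw-\zeta v,\qquad\Theta(\xi)=d\|w'\|^2+\theta d\,|w_1|^2 .\]
So $\Theta$ controls $w'$, and in the first stage also $w_1$. In the second stage we use
\[b(v)\,|w_1|\leq\|J\xi\|+\|B\|\,\|w'\|.\]
In both cases $|\zeta|\leq\|J\xi\|+\|B\|\|w\|$. Hence $\Theta+J^*J\geq c$ and $t\Theta+J^*J\geq ct_0$.

The forms $t\Theta+J^*J$ on $T_v\times\HC$ and $d\,t+B^*B$ on $\HC^n$ agree on $T_v\cap T_{e_1}$, which has codimension at most two in both spaces. By Cauchy interlacing, the traces of their inverses differ by $O(1)$. Also $\Pi$ and $\Theta/d$ differ from the identity by bounded operators of rank at most two. This proves the assertions in the present case, using only $|\lambda|\leq K+2$ and $t_0<t<3$.

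For general $v$ in the second stage we compare with $v'/\|v'\|$, keeping $\lambda$ and $t$ fixed. This changes $b$, $B$, $\Theta$ and $J$ by $O(|v_1|)$. So the claim follows if $\delta'$ is small enough.
\end{proof}

We define nested regions $U_1\supset U_2\supset U_3$ of $Z$, depending on $r$. In the first stage,
\[U_j:=\{t>jt_0,\ \tau<\tau_j\},\qquad\tau_1:=3,\quad\tau_2=\tau_3:=2 .\]
In the second stage we add the conditions $|v_1|<\delta'/j$ and $b(v)>j\delta$. By Lemma~\ref{regular}, $\Omega^{-1}$ is tame on $U_1$.

Let $\chi\colon Z\to[0,1]$ be a product of piecewise linear functions of $t$ and $\tau$, and in the second stage of $|v_1|$ and $b$, that equals $1$ on $U_2$ and vanishes outside $U_1$. It is $C$-Lipschitz. If $\psi$ is tame on $U_1$, then $\chi\psi$ is $C$-Lipschitz on all of $Z$.

\subsection{The flow}

The derivative $\partial_r\Psi$ is a globally defined function. Put
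\[V_r:=-\tfrac12\,\Omega^{-1}\nabla\partial_r\Psi ,\]
and let $\Phi_r\colon Z\to Z$ be the flow of the time dependent vector field $\chi V_r$, with $\Phi_0=\mathrm{id}$. It fixes $\tau$ and commutes with the circle action. Let $A_r$ be the set of points whose trajectory stays in $U_2$ up to time $r$.

\begin{lemma}\label{flow}
\begin{enumerate}
\item The map $\Phi_r$ is $C$-Lipschitz.
\item It carries the restriction of $\nu_0$ to $A_r$ to the restriction of $\nu_r$ to $\Phi_r(A_r)$.
\item There is a constant $\Delta>0$ such that, within each stage, a trajectory that lies in $U_3$ at time $r$ remains in $U_2$ until time $r+\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $\chi V_r$ is bounded and $C$-Lipschitz. Gr\"onwall's inequality gives (1). Along a trajectory in $U_1$, the functions that define the regions change at a bounded rate and $\tau$ is constant. This gives (3).

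By \eqref{Omega} we have $\partial_r\log\det\Omega=\tr(\Omega^{-1}\cL\partial_r\Psi)$. By Lemma~\ref{div} this is minus the divergence of $V_r$ with respect to $\det\Omega\,\dd y$. So for each $\tau$ the measures $\det\Omega\,\dd y$ solve the continuity equation of $V_r$ on $U_2$, and (2) follows from Liouville's formula.
\end{proof}

\section{Proofs}\label{se:proofs}

We first show that a concentrated standard distribution stays away from the boundary of $U_2$.

\begin{prop}\label{apriori}
Suppose that $\nu=\nu_r$ is concentrated and lives on $U_2$. Then:
\begin{enumerate}
\item For every smooth real function $\psi$ on $Y$,
\[\Big|\int\chi\,\tr(\Omega^{-1}\cL\psi)\,\dd\nu\Big|\leq Ce^{-cn}\sup_{U_1}\|\nabla\psi\| .\]
\item Each of $\ntr\Omega^{-1}$, $\ntr(\Pi\,\Omega^{-1})$ and $\ntr R_{dt}$ tends to $1/d$ in $\nu$-measure.
\item The measure $\nu$ lives on $U_3$. At the end of the first stage it also lives on the region $U_3$ of the second stage, provided that $a$ is $\delta$-admissible.
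\end{enumerate}
\end{prop}

\begin{proof}
(1) For fixed $\tau$ the function $\chi$ has compact support in $\{t>0\}$. By Lemma~\ref{div} and integration by parts, the integral equals $-\frac12\int\dd\chi(\Omega^{-1}\nabla\psi)\,\dd\nu$. The new integrand vanishes on $U_2$, and $\nu(Z\setminus U_2)\leq Ce^{-cn}$.

(2) The real and imaginary parts of $v_1$ are $1$-Lipschitz and symmetrically distributed. Hence
\begin{equation}\label{v1}
\nu\text{ lives on }\{|v_1|<\varepsilon\}\quad\text{for each fixed }\varepsilon>0 .
\end{equation}
Since $\partial_\tau\Omega=\Theta$, integrating $\partial_\tau(\chi e^{-n\tau}\det\Omega)$ over $\tau$ gives
\[\int\chi\big(\ntr(\Theta\,\Omega^{-1})-1\big)\dd\nu=-\frac1n\int\partial_\tau\chi\,\dd\nu=o(1).\]
By Lemma~\ref{regular} and \eqref{v1} we get $\int\chi\,\ntr R_{dt}\,\dd\nu=1/d+o(1)$. The integrand is bounded and $C$-Lipschitz, so it tends to $1/d$ in measure. Lemma~\ref{regular} gives the other two limits.

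(3) We apply (1) to the function $\psi_\eta$ of Lemma~\ref{curv}, for $4dt_0\leq\eta\leq1$. Its gradient is bounded on $U_1$. We obtain
\[\int\chi\Big(C_1\eta\ \ntr R_\eta^2\cdot\ntr\Omega^{-1}-\ntr(\Pi\,\Omega^{-1})\Big)\dd\nu\ \geq\ -o(1).\]
All factors are bounded, so (2) yields, uniformly in $\eta$,
\[\int\chi\,\ntr R_\eta^2\,\dd\nu\geq\frac1{C_1\eta}-o(1).\]
We integrate over $\eta$, using $\partial_\eta R_\eta=-R_\eta^2$ and \eqref{t0}:
\begin{equation}\label{log}
\int\chi\,\ntr R_{4dt_0}\,\dd\nu\ \geq\ \frac1{C_1}\log\frac1{4dt_0}-o(1)=1-o(1).
\end{equation}
The Lipschitz function $\chi t$ is concentrated around some number $t_*$. Suppose that $t_*\leq4t_0$. Since $\ntr R_\eta$ decreases in $\eta$, the left-hand side of \eqref{log} is then at most
\[\int\chi\,\ntr R_{dt}\,\dd\nu+o(1)=\frac1d+o(1),\]
which is impossible for large $n$. So $t_*>4t_0$, and $\nu$ lives on $\{t>3t_0\}$.

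The condition $\tau<2$ holds on $U_2$. The condition on $|v_1|$ follows from \eqref{v1}. The condition on $b(v)$ follows from \eqref{dens} and admissibility.
\end{proof}

\begin{prop}\label{conc}
The measure $\nu_r$ is concentrated and lives on $U_2$ for all $0\leq r\leq1$. If $a$ is $\delta$-admissible, the same holds for $1\leq r\leq2$.
\end{prop}

\begin{proof}
We claim that $\nu_0$ lives on $A_r$. By Lemma~\ref{start} and Lemma~\ref{flow}(1),(2), the claim for a given $r$ implies the assertion for this $r$.

The claim holds for $r=0$ by Lemma~\ref{start}, since $t_0\leq\frac18$. Suppose that it holds for $r$. Then Proposition~\ref{apriori}(3) shows that $\nu_r$ lives on the region $U_3$ of the stage that continues from $r$. As $\nu_r$ has mass at most one, the complement of $U_3$ has exponentially small measure. By Lemma~\ref{flow}(2), $\nu_0$ lives on $A_r\cap\Phi_r^{-1}(U_3)$. By Lemma~\ref{flow}(3), this set is contained in $A_{r'}$ for all $r'\in[r,r+\Delta]$ in that stage. A number of steps independent of $n$ reaches the end of the path.
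\end{proof}

Next we identify the limit in the mean. An \emph{observable} is either a form $p(x)$ of degree $k\geq1$ with $|p|\leq1$ on $\HS$, or $p=\lambda$, in which case we put $k:=d-1$. We define
\[N:=\frac{n|p|^2}{\|x\|^{2k}},\qquad q:=Dp\ \Omega^{-1}(Dp)^*,\qquad s:=\frac dk\int\chi q\,\dd\nu_r ,\]
where $Dp$ is the derivative in the chart. The function $q$ is tame on $U_1$, so $0\leq s\leq C$.

\begin{prop}\label{clt}
Let $r=1$, or let $r=2$ and $a$ be $\delta$-admissible. For every fixed $u>0$, uniformly in $a$ and $p$,
\[\int e^{-uN}\dd\nu_r=\frac1{1+su}+o(1).\]
\end{prop}

\begin{proof}
In the chart we have
\[\cL N=n\,(Dp)^*Dp-kN\,\Pi,\qquad\nabla N(\nabla N)^*=nN\,(Dp)^*Dp .\]
For $\psi=e^{-uN}$ this gives
\[-\frac1{un}\tr(\Omega^{-1}\cL\psi)=e^{-uN}\Big(q\,(1-uN)-kN\,\ntr(\Pi\,\Omega^{-1})\Big).\]
By Proposition~\ref{conc} we may use Proposition~\ref{apriori}. As $\|\nabla\psi\|=O(n)$ on $U_1$, the integral of the right-hand side against $\chi\,\dd\nu_r$ is $o(1)$. By concentration, $q-ks/d$ tends to $0$ in measure, and $\ntr(\Pi\,\Omega^{-1})$ tends to $1/d$. Since $Ne^{-uN}$ is bounded, we obtain
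\begin{equation}\label{stein}
\int e^{-uN}\big(s(1-uN)-N\big)\dd\nu_r=o(1).
\end{equation}

The function $p$ is $C$-Lipschitz on $Z$, and its distribution is rotation invariant because $k\geq1$. By concentration the distributions of $N$ are tight. Take any sequence of data with $n\to\infty$ along which $s$ and the distribution of $N$ converge. By \eqref{stein}, the Laplace transform $\ell$ of the limit satisfies $((1+su)\ell(u))'=0$ for $u>0$. As $\ell(0)=1$, we conclude that $\ell(u)=1/(1+su)$.
\end{proof}

To pass from the mean to a single sample, we condition on one eigenpair. This is the purpose of the second stage.

\begin{lemma}\label{palm}
There are $K'$ and $\delta>0$, depending only on $d$ and $K$, with the following property. Let $f=a+g/\sqrt n$ and let $y$ be a uniformly chosen class of $f$. Choose, measurably in $y$, a normalized representative $(v,\lambda)$ and a unitary $Q$ with $Qv=e_1$. Then
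\[Q\circ f\circ Q^{-1}=\hat a+\hat g^0/\sqrt n,\]
where $\hat g^0$ is distributed as $g^0$ and independent of $(y,\hat a)$. With probability $1-o(1)$ we have $\|\hat a\|_\infty\leq K'$, and $\hat a$ is $\delta$-admissible with respect to $K'$.
\end{lemma}

\begin{proof}
Put $\tilde a:=Q\circ a\circ Q^{-1}$, $\hat g:=Q\circ g\circ Q^{-1}$ and $\hat a:=\tilde a+\hat g^1/\sqrt n$. By Theorem~\ref{kr} and the unitary invariance of $g$, the distribution of $\hat g$ given $y$ arises from the Weyl distribution in two steps. One fixes the coefficient of $X_1^d$ so that $\hat a(e_1)=\lambda e_1$. Then one reweights by $|P|^2$, where the Jacobian determinant $P$ is a polynomial of degree at most $n$ in the coefficients of the monomials $X_1^{d-1}X_j$, $j\geq2$. Since $d\geq2$, both steps involve only $\hat g^1$. This proves the assertion on $\hat g^0$.

Let $g^\circ$ be the part of $\hat g$ of degree between $1$ and $d-1$ in $X_1$. Then
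\[\hat a=\tilde a+\big(\lambda e_1-\tilde a(e_1)\big)X_1^d+g^\circ/\sqrt n .\]
By Proposition~\ref{conc} we may assume that $|\lambda|\leq K+2$. By Lemma~\ref{aux}(3) it suffices to show that, before reweighting, each of the two properties fails with probability at most $e^{-4n}$.

Before reweighting, $g^\circ$ is distributed as $g-g^0-g(e_1)X_1^d$, whose norm is at most $3\|g\|_\infty$. So Lemma~\ref{aux}(2) provides $K'$. Let $M=M(d,K')$.

Fix $x\in\HS$ with $|x_1|\leq\frac12$. The vector $\partial_1g^\circ(x)$ has independent identically distributed Gaussian entries. Their variance is at least $d\|x'\|^{2d-2}\geq d(3/4)^{d-1}$, which is the contribution of the terms linear in $X_1$. We project onto the orthogonal complement of $\operatorname{span}(x,e_1)$ and bound the Gaussian density by its maximum. For the function $b$ of $\hat a$ this gives
\[\Prob\{b(x)\leq3\delta\}\leq(C_d\delta)^{2(n-2)} .\]
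By Fubini's theorem and Markov's inequality, $\hat a$ fails to be $\delta$-admissible with probability at most $e^{Mn}(C_d\delta)^{2(n-2)}$. This is below $e^{-4n}$ if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{vectors}]
The first part of Theorem~\ref{vectors} is Proposition~\ref{conc} for $r=1$, combined with Proposition~\ref{mean}.

Let $p$ be an observable, and let $s$ be its number for $r=1$. For $u>0$ put $S_u:=\int e^{-uN}\dd\mu_f$. By Proposition~\ref{clt},
\begin{equation}\label{first}
\mean S_u=\frac1{1+su}+o(1).
\end{equation}

Take $y$, $Q$ and $\hat a$ from Lemma~\ref{palm}. Given $(y,\hat a)$, the system $Q\circ f\circ Q^{-1}$ follows the model $(\hat a,0)$. Almost surely all its classes are simple, and all but one lie in $\{\kappa>0\}$. We apply Propositions~\ref{mean} and \ref{clt} to $\hat a$, with $r=2$, the constants $K'$ and $\delta$, and the observable transformed by $Q$. This gives a function $\hat s\in[0,C]$ of $(y,\hat a)$, independent of $u$, such that
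\begin{equation}\label{second}
\mean[S_u\mid y,\hat a]-\frac1{1+\hat su}\to0\quad\text{in probability}.
\end{equation}
Comparing with \eqref{first}, we get $\mean(1+\hat su)^{-1}=(1+su)^{-1}+o(1)$ for all $u>0$. A distribution on $[0,C]$ is determined by these expectations, because their derivatives at $u=0$ give its moments. Passing to convergent subsequences, we conclude that $\hat s-s\to0$ in probability.

Since $y$ is uniform given $f$, we have $\mean S_u^2=\mean[e^{-uN(y)}S_u]$. By \eqref{first} and \eqref{second},
\[\mean S_u^2=\mean\Big[e^{-uN(y)}\,\mean[S_u\mid y,\hat a]\Big]=\frac1{(1+su)^2}+o(1).\]
Hence $S_u-(1+su)^{-1}\to0$ in probability for every $u>0$, uniformly in $a$ and $p$. By the continuity theorem for Laplace transforms, the L\'evy distance between the distribution of $N$ under $\mu_f$ and the exponential distribution with mean $s$ tends to $0$ in probability.

It remains to bound $s$ from below. If $p$ is a linear form of norm one, then $q\geq\|Dp\|^2/\|\Omega\|\geq c(1-|p(v)|^2)$ on $U_1$. As $p(v)\to0$ in measure, $s\geq c$. This completes the proof of Theorem~\ref{vectors}.

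For $p=\lambda$, the number $q$ is the diagonal entry of $\Omega^{-1}$ that belongs to $\zeta$. The corresponding entry of $\Omega$ is $\|v\|^2=1$, so $q\geq1$. Thus $s\geq\frac d{d-1}-o(1)$, and we may increase $s$ by $o(1)$ to remove the error term. As $s$ stays in a compact subset of $(0,\infty)$, convergence in L\'evy distance implies uniform convergence of the distribution functions. Taking $K=1/\sigma$ and multiplying the system by $\sigma$ gives Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Choose $n_1<n_2<\cdots$ such that for $\sigma=1/j$ and $n\geq n_j$ the supremum over $a$ in Theorem~\ref{main} is at most $1/j$. Put $\sigma_n:=1/j$ for $n_j\leq n<n_{j+1}$. This proves the first part.

For the second part let $\|a\|_\infty=1$ and fix $\sigma>0$. By Theorem~\ref{main} and Lemma~\ref{aux}(2), for all $n$ beyond a bound independent of $a$ there is a system $g$ with $\|g\|_\infty\leq C_d\sqrt n$ such that $a+\sigma g/\sqrt n$ has a normalized eigenpair $(v,\lambda)$ with $|\lambda|\leq\sigma$. Then $\|a(v)\|\leq(1+C_d)\sigma$. Since $\sigma$ was arbitrary, the claim follows.
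\end{proof}

\end{document}
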